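# Uniqueness of prime models in continuous logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that constructible models of a complete continuous theory are unique. We extend this to models constructed in countable blocks, and show that in stable theories with countable local character this class is closed under elementary submodels. Hence *prime* models over arbitrary sets are unique in every totally transcendental continuous theory, and in every countable stable theory with prime models over countable sets. We also show that, for ω-stable continuous theories, Shelah's characterization of prime models holds over separable sets and can fail over uncountable sets.

## 1. Introduction

### Previous results

In discrete logic, Ressayre proved that constructible models are unique. Shelah proved that prime models over arbitrary sets are unique in totally transcendental theories [S1], and in countable stable theories with prime models over all sets [S2]. In the totally transcendental case he also proved the following criterion [S1]:

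> (Sh) $M$ is prime over $A$ if and only if $M$ is atomic over $A$ and contains no uncountable $A$-indiscernible set.

In continuous logic, prime models of countable theories over separable sets are unique and approximately homogeneous [BBHU, §12], [H1, Prop. 2.13]. Prime models over arbitrary sets exist in ω-stable theories [B1]. For arbitrary languages or parameter sets, the best uniqueness result I know is Hanson's [H2]: *any two constructible models over $A$ are isomorphic over $A$*. Here a model is constructible if it has an enumeration $(b_i)$ with each $\operatorname{tp}(b_i/Ab_{<i})$ isolated.

That theorem does not say whether other prime models exist. Moreover, in continuous logic even the prime model of a countable theory need not be constructible (Example 3.2).

### New results

A set is *atomic* over $A$ if all its finite tuples have isolated types over $A$. Call $X$ **block-constructible over $A$** if
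$$A\cup X=A\cup\bigcup_{i<\alpha}B_i,$$
where each $B_i$ is countable and atomic over $AB_{<i}$. Constructibility is the case of singleton blocks.

**Theorem A.** *Let $T$ be any complete continuous theory. Any two block-constructible models $M,M'$ over $A$ are prime over $A$ and isomorphic over $A$. Given finite tuples $a\in M$ and $a'\in M'$ with $a\equiv_A a'$, and $\varepsilon>0$, the isomorphism $f$ can be chosen with $d(fa,a')<\varepsilon$.*

A stable theory has *countable local character* if every type of a finite tuple does not fork over some countable subset of its domain. All countable stable theories have this property.

**Theorem B.** *Let $T$ be stable with countable local character. Every subset of a block-constructible set over $A$ is block-constructible over $A$. Consequently, if $N$ is a block-constructible model over $A$, then every model $M$ with $A\subseteq M\preceq N$, and every prime model over $A$, is isomorphic to $N$ over $A$.*

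Call $T$ *totally transcendental* if all its reducts to countable languages are ω-stable, in the usual metric sense. The main result is the following.

**Theorem C.** *Suppose that either*

1. *$T$ is totally transcendental, in a language of any size; or*
2. *$T$ is countable and stable, and has a prime model over every countable set.*

*Then over every set $A$ there is a prime model, unique up to isomorphism over $A$. It is constructible and approximately homogeneous over $A$.*

Shelah's discrete examples [S2] show that neither countability nor stability can be dropped from (2).

The next theorem extends Morley's theorem on the existence of indiscernibles [M]. The sequence obtained is exactly indiscernible and lies inside the given model.

**Theorem D.** *Let $T$ be totally transcendental in a language $\mathcal L$, and let $\kappa>|\mathcal L|+\aleph_0$ be regular. If $M$ has density at least $\kappa$ and $A\subseteq M$ has density less than $\kappa$, then $M$ contains a nonconstant $A$-indiscernible sequence of length $\kappa$. In particular, (Sh) holds for countable ω-stable theories when $A$ is separable.*

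**Theorem E.** *There is a countable ω-stable continuous theory for which (Sh) fails. For every uncountable $\lambda$, there is a set $A$ of size $\lambda$ and there are $2^\lambda$ models containing $A$, pairwise non-isomorphic over $A$, each of which is atomic over $A$, contains no uncountable $A$-indiscernible set, and is not prime over $A$.*

Thus Shelah's uniqueness theorem survives in continuous logic, although his characterization does not.

The uniqueness assertion in Theorem A can also be deduced from [H2] by adding a sort of ω-tuples. We give a short direct proof, using Hanson's weak-orthogonality argument and the approximate back-and-forth of [H1]. Theorem B adapts Shelah's strategy for countable stable theories [S2], [TZ, §9.2]. The Cantor–Bendixson methods in §5 come from [B1, B2].

## 2. Preliminaries

We use the framework of [BBHU]. Metrics are bounded, models are complete, and we work in a monster model $\mathfrak C$. We write as if there were one sort; the arguments also apply to many sorts. Tuples are finite unless stated otherwise and carry the maximum metric. Formulas include definable predicates, so each involves countably many parameters. We identify types over $B$ with types over its metric closure $\overline B$.

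On $S_x(B)$, topological terms refer to the logic topology. The metric $d$ on types is lower semicontinuous. If $a\models p$, there is $b\models q$ with $d(a,b)=d(p,q)$. The types realized in any model containing $B$ are dense in $S_x(B)$.

A type $p$ is *isolated in* a closed set $F\ni p$ if every $d$-ball around $p$ contains a neighbourhood of $p$ in $F$. When $F=S_x(B)$ we just say *isolated*. This is equivalent to the distance to $p(\mathfrak C)$ being a formula over $B$ [BBHU, §12]. In that case every model $M\supseteq B$ realizes $p$, and
$$d(a,p(M))=d(\operatorname{tp}(a/B),p)\qquad(a\in M).\tag{1}$$
For a countable theory and separable $A$, a model is prime over $A$ if and only if it is separable and atomic over $A$ [BBHU, §12].

**Lemma 2.1.**

(a) *If $X$ is atomic over $B$, so is $\overline{BX}$.*

(b) *If $A\subseteq B$, $B$ is atomic over $A$, and $X$ is atomic over $B$, then $BX$ is atomic over $A$.*

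(c) *Suppose $\operatorname{tp}(ac/B)$ is isolated, $M\supseteq B$ is a model, and $b\in M$ satisfies $b\equiv_B a$. For every $\varepsilon>0$ there is $b'c'\in M$ with $b'c'\equiv_B ac$ and $d(b,b')<\varepsilon$.*

*Proof.* (a) Appending elements of $B$ to a tuple preserves isolation. If $d(p_n,p)\to0$, the distances to $p_n(\mathfrak C)$ converge uniformly to the distance to $p(\mathfrak C)$.

(b) Fix a tuple $a\in BX$ and $\varepsilon>0$. Choose $c\in B$ and a parameter-free formula $\varphi$ such that $\varphi(a,c)=0$ and
$$\varphi(a',c)<1\ \Longrightarrow\ d(\operatorname{tp}(a'/B),\operatorname{tp}(a/B))<\varepsilon .$$
The realizations of $\operatorname{tp}(c/A)$ form an $A$-definable set, so $\psi(x)=\inf_{c'\equiv_Ac}\varphi(x,c')$ is a formula over $A$. The open set $\{\psi<1\}$ contains $\operatorname{tp}(a/A)$ and lies in the $\varepsilon$-ball around it.

(c) If $D$ is the distance predicate of $\operatorname{tp}(ac/B)$, then $\inf_yD(b,y)=0$ in $M$. Apply (1). ∎

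## 3. Block constructions in arbitrary theories

Fix a block construction $(B_i)_{i<\alpha}$ of $X$ over $A$, and write $B_Z=\bigcup_{i\in Z}B_i$. For each $i$ choose a countable $s(i)\subseteq i$ such that the distance predicates of all types $\operatorname{tp}(b/AB_{<i})$, for tuples $b\in B_i$, are over $AB_{s(i)}$.

Call $Z\subseteq\alpha$ *closed* if $s(i)\subseteq Z$ for all $i\in Z$. Unions of closed sets are closed, and every countable subset of $\alpha$ lies in a countable closed set.

**Lemma 3.1.** *If $Z$ is closed, then $X$ is atomic over $AB_Z$.*

*Proof.* We use the symmetry of weak orthogonality: $\operatorname{tp}(b/E)\vdash\operatorname{tp}(b/EF)$ if and only if $\operatorname{tp}(F/E)\vdash\operatorname{tp}(F/Eb)$. Both statements say that the two types over $E$ determine the joint type.

Fix $i\notin Z$ and a tuple $b\in B_i$. For $j\in Z$ with $j>i$, put $E_j=AB_{<i}B_{Z\cap j}$. Then
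$$AB_{s(j)}\subseteq E_j\subseteq E_jb\subseteq AB_{<j}.$$
Hence $\operatorname{tp}(B_j/E_j)\vdash\operatorname{tp}(B_j/E_jb)$, and so $\operatorname{tp}(b/E_j)\vdash\operatorname{tp}(b/E_jB_j)$. Induction on $j$ gives
$$\operatorname{tp}(b/AB_{<i})\vdash\operatorname{tp}(b/AB_{<i}B_Z).$$
These two types have the same realizations, so the second is isolated.

Thus $B_i$ is atomic over $AB_ZB_{<i}$. This is trivially true for $i\in Z$ as well. The lemma follows from Lemma 2.1(b) by induction on $i$. ∎

### Proof of Theorem A

*Primeness.* Suppose $\{b_0,b_1,\dots\}$ is atomic over $E$ and $N\supseteq E$ is a model. By Lemma 2.1(c), realize the types $\operatorname{tp}(b_{\le n}/E)$ successively in $N$, moving the old entries by less than $2^{-n}$ at step $n$. The limit realizes $\operatorname{tp}(b_{<\omega}/E)$. Applying this block by block embeds $M$ over $A$ into any model containing $A$.

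*Uniqueness.* Fix block constructions $(B_i)$ of $M$ and $(B'_i)$ of $M'$. An *approximation* consists of closed sets $Z,Z'$ and an elementary bijection
$$f:\overline{AB_Z}\to\overline{AB'_{Z'}}$$
fixing $A$. An increasing chain of approximations has an upper bound: take unions and extend by continuity. It therefore suffices to prove the following claim. We apply it first to the identity on $\overline A$ and the given tuples, and afterwards with empty tuples.

**Claim.** *Let $f$ be an approximation such that $f\cup\{a\mapsto a'\}$ is elementary. Let $c\in M$, $c'\in M'$ and $\varepsilon>0$. There is an approximation $g$ extending $f$, with $a,c$ in its domain, $c'$ in its range, and $d(ga,a')<\varepsilon$.*

After moving $M'$ by an automorphism, assume that $f$ is the identity on a set $E$. Both models are atomic over $E$ by Lemma 3.1.

Build tuples $a_n\in M$ and $a'_n\in M'$ with $a_n\equiv_Ea'_n$, starting from $a,a'$. At step $n$ we append one entry on each side and move the old entries by less than $2^{-n-3}\varepsilon$. By Lemma 2.1(c), we may prescribe the new entry in $M$ at even steps and the new entry in $M'$ at odd steps.

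For each $x\in M$ fix a countable closed set $Z(x)$ with $x\in AB_{Z(x)}$. Let $Y$ be the union of $Z(c)$ and the sets $Z(x)$ for all entries $x$ of all the $a_n$. Define $Y'$ in the same way. Each step contributes only countably many elements to $B_Y$ and $B'_{Y'}$. So, by bookkeeping, we can arrange that each of these elements is prescribed infinitely often.

The entries converge to infinite sequences $a_\infty\equiv_Ea'_\infty$. Every entry of $a_\infty$ lies in $\overline{AB_Y}$, and every element of $B_Y$ is a limit of entries of $a_\infty$. The same holds on the other side. Hence
$$\overline{Ea_\infty}=\overline{AB_{Z\cup Y}},\qquad \overline{Ea'_\infty}=\overline{AB'_{Z'\cup Y'}}.$$
The map $a_\infty\mapsto a'_\infty$ over $E$ extends to the required $g$, and $d(ga,a')\le2\sum_n2^{-n-3}\varepsilon<\varepsilon$. ∎

**Example 3.2 (a block-constructible model that is not constructible).** Consider the lattice
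$$\Lambda=\{(k+l\sqrt2,\ k-l\sqrt2):k,l\in\mathbb Z\}\subseteq\mathbb R^2.$$
Both coordinate projections are injective on $\Lambda$ and have dense image. Let $M$ have two sorts, each a copy of $\mathbb R$ with metric $\min(1,|x-x'|)$ and all rational translations. Add finitely many Lipschitz $\Lambda$-periodic predicates $P_j(x,y)$ that together separate the points of $\mathbb R^2/\Lambda$.

The group $\Lambda$ acts by automorphisms, so the realized types of pairs $(x,y)$ form a $d$-compact set. This set is dense, so it is all of $S_{xy}(\varnothing)$, and the metric induces the logic topology there. Hence these types are isolated. Every element of $M$ is definable over any such pair, so $M$ is atomic. Being separable, it is block-constructible and prime.

Suppose $M$ were constructible, with first element $x$ in, say, the first sort. By Lemma 3.1, the type $p=\operatorname{tp}(0/x)$ in the second sort would be isolated. The predicates show that $p(M)=\{0\}$. Choose nonzero $(u_n,v_n)\in\Lambda$ with $u_n\to0$, so that $|v_n|\to\infty$. Since $(x,v_n)\equiv(x-u_n,0)$, we have $\operatorname{tp}(v_n/x)\to p$. Then (1) gives $v_n\to0$, a contradiction.

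## 4. Stable theories

In this section $T$ is stable and $\downarrow$ denotes nonforking independence. We use the following standard facts [BU, §§7–8], [BBHU, §14].

- **(S1)** Independence satisfies invariance, symmetry, full transitivity, finite character and extension.
- **(S2)** A strong type $\operatorname{stp}(a/B)=\operatorname{tp}(a/\operatorname{acl}^{eq}B)$ has a unique global nonforking extension, which is definable over $\operatorname{acl}^{eq}B$. The same holds for types over a model, with definitions over that model.
- **(S3)** If $N\preceq M$ and $\operatorname{tp}(c/M)$ is a limit of types of tuples from $N$, then $c\downarrow_NM$.
- **(S4)** If $(a_i)_{i<\omega}$ is a Morley sequence in $\operatorname{stp}(a/B)$, then $\varphi(a_i,c)\to\varphi(a',c)$, where $a'\models\operatorname{stp}(a/B)$ and $a'\downarrow_Bc$. Here the tuples may be infinite.

**Lemma 4.1.** *If $B\subseteq C$, $b\downarrow_BC$, and $\operatorname{tp}(b/C)$ is isolated, then $\operatorname{tp}(b/B)$ is isolated.*

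*Proof.* Given $\varepsilon>0$, choose $c\in C$ and a parameter-free $\varphi$ with $\varphi(b,c)=0$ such that $\varphi(b',c)<1$ implies $d(\operatorname{tp}(b'/C),\operatorname{tp}(b/C))<\varepsilon$.

Let $\psi(x)$ be the $\varphi$-definition of $\operatorname{stp}(c/B)$. Independence gives $\psi(b)=0$. If $\psi(b')<1$, then $\varphi(b',c')<1$ for some $c'\equiv_Bc$, and therefore $d(\operatorname{tp}(b'/B),\operatorname{tp}(b/B))<\varepsilon$.

The restriction map $S_x(\operatorname{acl}^{eq}B)\to S_x(B)$ is open, being the quotient by a group of homeomorphisms. So the image of $\{\psi<1\}$ is a neighbourhood of $\operatorname{tp}(b/B)$ inside the $\varepsilon$-ball. ∎

### Proof of Theorem B

Let $(B_i)$ be a block construction of $X$ over $A$, and let $Y\subseteq X$. Call $(Z,C)$ *good* if $Z$ is closed, $C\subseteq Y\cap AB_Z$, and
$$B_Z\downarrow_{AC}Y.$$
The empty pair is good. By (S1), so is the union of an increasing chain of good pairs.

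Let $(Z,C)$ be good and let $y\in Y$. Choose increasing countable sets $D_n\subseteq Y$, with $D_0=\{y\}$, and increasing countable closed sets $W_n$, such that
$$D_n\subseteq AB_{W_n},\qquad B_{W_n}\downarrow_{AB_ZD_{n+1}}Y.$$
To find $D_{n+1}$, apply countable local character over $AB_ZY$ to each of the countably many finite tuples from $B_{W_n}$.

Put $D=\bigcup_n D_n$ and $W=\bigcup_n W_n$. Then $B_W\downarrow_{AB_ZD}Y$ and $B_Z\downarrow_{ACD}Y$. Since $C\subseteq AB_Z$, transitivity gives $B_{Z\cup W}\downarrow_{ACD}Y$. So $(Z\cup W,C\cup D)$ is good.

By Lemma 3.1, $D$ is atomic over $AB_Z$. Also $D\downarrow_{AC}B_Z$. By Lemma 4.1, $D$ is atomic over $AC$.

Repeat this step along an enumeration of $Y$, taking unions at limits. The successive sets $D$ form a block construction of $Y$ over $A$. The remaining assertions follow from Theorem A, since a prime model over $A$ embeds in $N$ over $A$. ∎

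## 5. Proof of Theorem C

Totally transcendental theories are stable, because stability can be checked one formula at a time. The next two lemmas are essentially known [B1, B2]. We prove them in the form we need, for arbitrary languages.

**Lemma 5.1.** *Let $T$ be totally transcendental.*

(a) *Every nonempty subset of $S_x(B)$ has nonempty relatively open subsets of arbitrarily small diameter.*

(b) *The metric density of $S_x(B)$ is at most $|B|+|\mathcal L|+\aleph_0$.*

(c) *If $Z$ is compact Hausdorff and $\pi:Z\to S_x(B)$ is continuous, then $\pi:Z\to(S_x(B),d)$ is continuous at a dense set of points. In particular, in any closed $F\subseteq S_x(B)$, the types isolated in $F$ are dense.*

*Proof.* (a) Suppose all nonempty relatively open subsets of $F\ne\varnothing$ have diameter greater than $\varepsilon$. By lower semicontinuity, any open set meeting $F$ contains closed neighbourhoods of two points of $F$ that are at distance greater than $\varepsilon$ from each other. These neighbourhoods can be defined using finitely many symbols and parameters. Iterating gives a binary tree. Its branches give continuum many $\varepsilon$-separated types over a countable set in a countable reduct, a contradiction.

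(b) Using (a), repeatedly remove a basic open set whose intersection with the remaining set is nonempty and has diameter at most $\varepsilon$. No basic set is used twice. This covers $S_x(B)$ by at most $|B|+|\mathcal L|+\aleph_0$ sets of diameter at most $\varepsilon$.

(c) Applying (a) to $\pi(O)$, every nonempty open $O\subseteq Z$ has a nonempty open subset whose image has diameter less than $1/n$. Now use the Baire category theorem. ∎

**Lemma 5.2.** *Let $T$ be totally transcendental. Fix a tuple $b$, and write $t_E$ for the global nonforking extension of $\operatorname{stp}(b/E)$. For every $B$ and $\varepsilon>0$ there is a finite $B_0\subseteq B$ such that $d(t_E,t_B)\le2\varepsilon$ whenever $B_0\subseteq E\subseteq B$. In particular, $T$ has countable local character.*

*Proof.* Put $X_0=S_x(\mathfrak C)$. Obtain $X_{\alpha+1}$ from $X_\alpha$ by removing all relatively open sets of diameter at most $\varepsilon$, and take intersections at limits. These sets are closed, automorphism-invariant, and eventually empty.

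By compactness there is a largest $\alpha$ such that $X_\alpha$ contains an extension $t$ of $\operatorname{tp}(b/B)$. After conjugating over $B$, assume that $t$ extends $\operatorname{stp}(b/B)$. By compactness again, there is a finite $B_0\subseteq B$ such that $X_{\alpha+1}$ contains no extension of $\operatorname{tp}(b/B_0)$. The extensions of that type in $X_\alpha$ are therefore covered by finitely many sets of diameter at most $\varepsilon$.

Let $B_0\subseteq E\subseteq B$. Let $c$ enumerate a small model containing $E$ over which $t$ is definable. For $c'\models\operatorname{stp}(c/E)$, write $t^{c'}$ for the corresponding conjugate of $t$. Take a Morley sequence $(c_i)$ in $\operatorname{stp}(c/E)$ with $c_0=c$. Two of the types $t^{c_i}$ are within $\varepsilon$ of each other. By indiscernibility, $d(t,t^{c_i})\le\varepsilon$ for all $i$.

We claim that $t^{c_i}\to t_E$. Fix $\varphi(x,e)$, and choose $c'\models\operatorname{stp}(c/E)$ with $c'\downarrow_Ee$. By (S4), applied to the $\varphi$-definition of $t$, the value of $\varphi(x,e)$ at $t^{c_i}$ converges to its value at $t^{c'}$. A realization $b'$ of $t^{c'}|c'e$ realizes $\operatorname{stp}(b/E)$ and satisfies $b'c'\downarrow_Ee$. So that value is the value at $t_E$, which proves the claim.

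Lower semicontinuity gives $d(t,t_E)\le\varepsilon$. This also applies with $E=B$, so $d(t_E,t_B)\le2\varepsilon$.

Finally, let $E$ be the union of the sets $B_0$ for $\varepsilon=1/n$. Then $E$ is countable and $t_E=t_B$, so $b\downarrow_EB$. ∎

**Proof of Theorem C.** In both cases $T$ is stable with countable local character. By Theorems A and B, it suffices to find a constructible model over $A$.

We first show that isolated types are dense in $S_1(B)$ for every $B$. In case (1) this is Lemma 5.1(c).

Suppose it fails in case (2). By Baire category, there are $\varepsilon>0$ and a nonempty basic open $U\subseteq S_1(B)$ all of whose nonempty open subsets have diameter greater than $\varepsilon$. An inequality $d(p,q)>\varepsilon$ is witnessed over finitely many parameters, and there are countably many basic open sets over a countable set. Closing off therefore gives a countable $B_0\subseteq B$ over which $U$ is defined and has the same property. So $U$ contains no isolated type over $B_0$. But the prime model over $B_0$ is atomic and realizes a type in $U$, a contradiction.

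Now take a maximal repetition-free construction sequence over $A$ inside some model $M\supseteq A$, and let $N$ be the set it enumerates. Every element of $M$ whose type over $AN$ is isolated belongs to $N$. Hence $N$ contains $A$, is metrically closed, and realizes a dense subset of $S_1(N)$. By the Tarski–Vaught test, $N\preceq M$. ∎

## 6. Indiscernible sequences inside a model

**Lemma 6.1.** *Let $T$ be stable, let $N\preceq M$, and let $p\in S_1(M)$ not fork over $N$. Suppose that $a\models p|N$ and that $a\downarrow_M\bar e$ for every finite Morley sequence $\bar e$ in $p$. Then $c\downarrow_NM$ implies $c\downarrow_Na$.*

*Proof.* Let $(a_iM_i)_{i<\omega}$ be a Morley sequence in $\operatorname{stp}(aM/Nc)$. From $M_i\downarrow_Nc$ and $M_i\downarrow_{Nc}a_{<i}$ we get $M_i\downarrow_Na_{<i}$.

Suppose inductively that $a_{<i}$ is a Morley sequence in $p|N$. It is then a Morley sequence in the nonforking extension of $p|N$ to $M_i$. The hypothesis, transported to $a_iM_i$, gives $a_i\downarrow_{M_i}a_{<i}$. By transitivity, $a_i\downarrow_Na_{<i}$.

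Thus $(a_i)$ is a Morley sequence in $p|N$. Since $a_ic\equiv_Nac$ for all $i$, (S4) gives $a\downarrow_Nc$. ∎

### Proof of Theorem D

Call $N\preceq M$ *small* if its density is less than $\kappa$. For $b\in M$, let $b^N\in S_1(M)$ be the nonforking extension of $\operatorname{tp}(b/N)$. Nonforking extension $S_1(N)\to S_1(M)$ is continuous, by symmetry and definability. It is also isometric: take a closest pair of realizations, independent from $M$ over $N$.

For $p\in S_1(M)$, put $r(p)=d(a,M)$, where $a\models p$. The function $r$ is upper semicontinuous and 1-Lipschitz. If $p$ does not fork over $N$, its definition for $d(x,y)$ is a formula over $N$, and this formula has the same infimum in $N$, $M$ and $\mathfrak C$. So for $a\models p|N$,
$$r(p)=d(a,N),\qquad\text{and}\qquad a\downarrow_Nc\ \Longrightarrow\ d(a,c)\ge r(p).\tag{2}$$

**Step 1: approximately realized types.** Define
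$$\delta(p)=\sup_{N\text{ small}}\ \inf_{b\in M}d(\operatorname{tp}(b/N),p|N),\qquad K=\{p\in S_1(M):\delta(p)=0\}.$$
The function $\delta$ is 1-Lipschitz, so $K$ is $d$-closed. The infimum increases with $N$, and $\kappa$ has uncountable cofinality. Hence the supremum is attained at some small $N_p$, and at every small model containing $N_p$.

Call a small $N$ *full* if $b^N\in K$ for all $b\in M$. We claim that every small $N_0$ lies in a full model.

Given $N_k$, use Lemma 5.1(b) to choose fewer than $\kappa$ types that are $d$-dense among the types in $S_1(M)$ not forking over $N_k$. Let $N_{k+1}\succeq N_k$ be small and contain $N_p$ for each chosen $p$. Put $N=\overline{\bigcup_k N_k}$.

Let $b\in M$ and $\varepsilon>0$. By Lemma 5.2, $d(b^{N_k},b^N)\to0$, so some chosen $p$ has $d(b^N,p)<\varepsilon$. Since $N_p\subseteq N$, we have $\delta(p)\le d(\operatorname{tp}(b/N),p|N)<\varepsilon$. Thus $\delta(b^N)<2\varepsilon$. As $\varepsilon$ was arbitrary, $N$ is full.

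If $N$ is full and $b\in M\setminus N$, then $b^N\in K$ and $r(b^N)=d(b,N)>0$.

**Step 2: choice of a type.** Let $Z$ be the closure of $\{(q,r(q)):q\in K\}$ in $S_1(M)\times\mathbb R$. It is compact. By Step 1 and Lemma 5.1(c), there is $(p,s)\in Z$ with $s>0$ at which the first projection is continuous for $d$.

Approximating $(p,s)$ by points of the graph shows that $p\in K$ and $r(p)=s$. By upper semicontinuity of $r$, every net $(q_i)$ in $K$ satisfies
$$q_i\to p\ \text{ and }\ \liminf r(q_i)\ge r(p)\quad\Longrightarrow\quad d(q_i,p)\to0.\tag{3}$$

Fix a full $N$ over which $p$ does not fork. We shall show that **$p|N$ is realized in $M$**. Let $F\subseteq S_1(M)$ be the closed set of extensions of $p|N$. Choose $q$ isolated in $F$, and let $a\models q$.

**Step 3: $a$ satisfies the hypothesis of Lemma 6.1.** Let $\bar e=(e_j)_{j<n}$ be a Morley sequence in $p$. The singleton $\{q\}$ is the intersection of $F$ with countably many basic open sets. So there is a small $N'\succeq N$ with $q|N'\vdash q$. Enlarge $N'$ so that also $a\bar e\downarrow_{N'}M$.

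For every $\eta>0$ there are $\bar b\in M$ and $\bar e'\equiv_{N'}\bar e$ with $d(\bar b,\bar e')<\eta$. To see this, suppose $b_{<j}$ and $e'_{<j}$ have been chosen, and take a small $N''\supseteq N'b_{<j}$. Since $p\in K$, there are $b_j\in M$ and $e'_j\models p|N''$ with $d(b_j,e'_j)<\eta$. Replace $e'_{<j}$ by a conjugate over $N''$ that is independent from $e'_j$ over $N''$. This preserves the earlier requirements and makes $e'_{\le j}$ a Morley sequence in $p|N'$.

Choose an automorphism $\sigma$ over $N'$ with $\sigma\bar e=\bar e'$. Then $\sigma a$ realizes $q|N'$, hence $q$, and so $\sigma a\downarrow_{N'}\bar b$. Thus $\sigma^{-1}\bar b$ is within $\eta$ of $\bar e$ and independent from $a$ over $N'$.

Letting $\eta\to0$ and using definability of $\operatorname{tp}(a/N')$, we get $a\downarrow_{N'}\bar e$. Together with $a\bar e\downarrow_{N'}M$, this gives $a\downarrow_M\bar e$.

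**Step 4: $a\in M$.** Choose a net $b_i\in M$ with $\operatorname{tp}(b_i/M)\to q$. Then $b_i^N\in K$ and $b_i^N\to p$. We claim that $\liminf r(b_i^N)\ge r(p)$.

Otherwise, by (2), along a subnet there are $c_i\in N$ with $d(b_i,c_i)\le s'$ for a fixed $s'<r(p)$. A cluster point of $\operatorname{tp}(b_ic_i/M)$ is realized by a pair $(a,c)$ with $d(a,c)\le s'$. By (S3), $c\downarrow_NM$. By Step 3 and Lemma 6.1, $c\downarrow_Na$. This contradicts (2).

Now (3) gives $d(\operatorname{tp}(b_i/N),p|N)\to0$. Choose $a_i\models p|N$ with $d(a_i,b_i)\to0$. The types $\operatorname{tp}(a_i/M)$ lie in $F$ and converge to $q$. Since $q$ is isolated in $F$, they converge to $q$ in $d$. Therefore
$$d(a,b_i)=d(q,\operatorname{tp}(b_i/M))\to0,$$
and $a\in M$ by completeness.

**Step 5: conclusion.** By regularity of $\kappa$, choose increasing full models $N_\xi$ and elements $a_\xi\in M$, for $\xi<\kappa$, such that $Aa_{<\xi}\subseteq N_\xi$, $p$ does not fork over $N_0$, and $a_\xi\models p|N_\xi$. This is a Morley sequence over $N_0$, hence $A$-indiscernible. Distinct terms are at distance at least $r(p)>0$.

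For the last assertion take $\kappa=\aleph_1$. Over a separable $A$, a model has no uncountable indiscernible set exactly when it is separable. The prime models over $A$ are the separable atomic ones. ∎

## 7. Failure of Shelah's criterion

We now prove Theorem E.

### The structures

Let $L$ be the real space $L_2[0,1]$. Let $V$ be its unit sphere, with the norm metric and the predicate $R(v,w)=\int|vw|$.

The theory of atomless $L_2$ Banach lattices has quantifier elimination and is separably categorical and ω-stable [BBHU, §17], [BBH]. The last two properties pass to $V$, which is a reduct of the structure induced on a definable set. By the Ryll-Nardzewski theorem, all types of $V$ over $\varnothing$ are isolated. Hence (1) and Theorem A give
$$\inf_{g\in\operatorname{Aut}V}d(g\bar v,\bar w)=d(\operatorname{tp}\bar v,\operatorname{tp}\bar w).\tag{4}$$
Positive unit vectors all have the same type, by quantifier elimination, and multiplication by a measurable sign is an automorphism of $V$. So every orbit of $\operatorname{Aut}V$ on $V$ is dense.

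Let $I$ be an infinite set. For $e,m,m'\in V^I$ put
$$\rho(m,m')=\Big(\sum_{i\in I}\|m_i-m'_i\|^2\Big)^{1/2},\qquad S(e)=\{m\in V^I:\rho(m,e)<\infty\}.$$
Any two elements of $S(e)$ differ in only countably many coordinates.

The structure $M(e)$ has two sorts: $I$ with the discrete metric, and $S(e)$ with the metric $\min(1,\rho)$. Its predicates are $Q(m,m')=\exp(-\rho(m,m'))$ and
$$P_\varphi(i,m^0,\dots,m^k)=\varphi(m^0_i,\dots,m^k_i)\prod_{j=1}^kQ(m^0,m^j).$$
Here $\varphi$ ranges over a countable uniformly dense family of formulas of $V$ that includes the metric and $R$.

If $g\in(\operatorname{Aut}V)^I$ and $\rho(ge,e')<\infty$, then $g$ is an isomorphism $M(e)\to M(e')$ over $I$. Density of orbits gives:

> (∗) If $e$ and $e'$ differ in only countably many coordinates, there are such $g$ with $\rho(ge,e')$ arbitrarily small.

**Lemma 7.1.** *All the structures $M(e)$ have the same theory $T$. For fixed $I$, they are elementarily equivalent with the elements of $I$ named.*

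*Proof.* For countably infinite $J\subseteq I$, identify $M(e|J)$ with the substructure of $M(e)$ consisting of $J$ and the points agreeing with $e$ off $J$. These substructures are separable, and every countable subset of $M(e)$ lies in one. The closure of an increasing countable union of them is another.

By Löwenheim–Skolem, $M(e|J)\preceq M(e)$ for a closed unbounded family of countable sets $J$. Given $e,e'\in V^I$, every finite subset of $I$ therefore lies in a $J$ that works for both. By (∗), $M(e|J)\cong M(e'|J)$ over $J$. After relabelling, (∗) also shows that all the structures with countable index set are isomorphic. ∎

**Lemma 7.2.** *$M(e)$ is atomic over $I$ and contains no uncountable $I$-indiscernible set.*

*Proof.* Fix $\bar m=(m^0,\dots,m^k)$ in $S(e)$ and $\varepsilon>0$. Choose a finite $J\subseteq I$ with
$$\sum_{i\notin J}\|m^j_i-m^0_i\|^2<\varepsilon^2\qquad(j\le k).$$
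For $\bar n$ in $S(e)$, the numbers $\rho(n^0,n^j)$ and the $V$-types of $\bar n_i$, for $i\in J$, depend continuously on $\operatorname{tp}(\bar n/I)$, because $Q>0$. So there is an open neighbourhood $U$ of $\operatorname{tp}(\bar m/I)$ such that every $\bar n$ in $S(e)$ with type in $U$ has two properties.

- It satisfies the same tail inequalities.
- By (4), there are $g_i\in\operatorname{Aut}V$, for $i\in J$, with $\sum_{i\in J}\|g_in^j_i-m^j_i\|^2<\varepsilon^2$ for all $j$.

By (∗), choose the remaining $g_i$ so that $\sum_{i\notin J}\|g_in^0_i-m^0_i\|^2<\varepsilon^2$. Then $g$ is an automorphism of $M(e)$ over $I$, and $\rho(gn^j,m^j)<4\varepsilon$ for all $j$. Realized types are dense in $U$ and $d$ is lower semicontinuous, so all of $U$ lies within $4\varepsilon$ of $\operatorname{tp}(\bar m/I)$. This proves atomicity.

Let $(m^\xi)$ be a nonconstant $I$-indiscernible sequence. It lies in the sort $S(e)$. Choose $i$ with $m^0_i\ne m^1_i$. The type of a pair over $I$ determines the distance between its $i$-th coordinates, so the vectors $m^\xi_i$ are pairwise at the same positive distance. Since $V$ is separable, the sequence is countable. ∎

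**Lemma 7.3.** *$T$ is ω-stable.*

*Proof.* Take $I$ countable, and let $e$ be constant with value $u\in V$. Stars denote ultrapowers by a fixed nonprincipal ultrafilter on $\omega$, and limits in $n$ are taken along it. The model $M^*=M(e)^*$ is $\aleph_1$-saturated. It suffices to show that the 1-types it realizes over a countable subset form a separable set.

*Components.* The relation $Q>0$ divides $S(e)^*$ into classes, which we call components. Points in different components are at distance 1, and all the predicates $Q,P_\varphi$ vanish on tuples meeting two components. Within a component, the predicates are given by the original formulas, using $\rho^*=-\log Q$ and the coordinates $m_i\in V^*$ for $i\in I^*$.

By (∗), ultraproducts of automorphisms act transitively on $S(e)^*$ while fixing $I^*$ pointwise. So every component is isomorphic over $I^*$ to the component $C$ of $e$.

*Description of $C$.* We claim that for some Hilbert space $H$,
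$$C\cong\Big\{x\in(V^*)^{I^*}:\sum_i\|x_i-u\|^2<\infty\Big\}\times H,\tag{5}$$
where $x$ lists the coordinates of the point and
$$\rho^*((x,h),(x',h'))^2=\sum_i\|x_i-x'_i\|^2+\|h-h'\|^2.$$

Let $W=\ell_2(I;L)$. The distance from $w\in W$ to $S(e)-e$ is
$$\Delta(w)=\Big(\sum_i(\|u+w_i\|-1)^2\Big)^{1/2}.$$
So $m\mapsto m-e$ identifies $(C,\rho^*)$ isometrically with the zero set of $\Delta^*$ in the Hilbert space $W^*$.

Each $i\in I^*$ determines a copy of $L^*$ in $W^*$, and these copies are mutually orthogonal. This gives an orthogonal decomposition
$$W^*=\ell_2(I^*;L^*)\oplus W_0,$$
where $W_0$ consists of the classes $h=[h^n]$ with $\sup_i\|h^n_i\|\to0$. For such $h$ we have $\sum_i\|h^n_i\|^4\to0$. For every $z\in L$,
$$0\le\|u+z\|-1-\langle u,z\rangle\le\tfrac12\|z\|^2.$$
It follows that $\Delta^*(h)=\lim_n\big(\sum_i\langle u,h^n_i\rangle^2\big)^{1/2}$ for $h\in W_0$. This is a continuous seminorm on $W_0$. Let $H$ be its kernel.

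For $w\in\ell_2(I^*;L^*)$ and $h\in W_0$,
$$\Delta^*(w+h)^2=\sum_{i\in I^*}(\|u+w_i\|-1)^2+\Delta^*(h)^2.$$
For finitely supported $w$, this follows by choosing representatives with disjoint supports. The general case follows by continuity. This proves (5).

*Automorphisms.* Identify every component with the right side of (5). The following are then automorphisms of $M^*$:

1. a permutation of the components;
2. a permutation of $I^*$, acting simultaneously on the coordinates in all components;
3. an orthogonal transformation of $H$ in one component;
4. an automorphism of $V^*$ applied to one coordinate in one component.

Also, two countable tuples of the same type in $V^*$ are conjugate under $\operatorname{Aut}V^*$. Indeed, for each finite length, the types of their $n$-th representatives are at distance tending to 0, since all types of $V$ over $\varnothing$ are isolated. Apply (4) to initial segments of slowly increasing length, and take the ultraproduct of the resulting automorphisms.

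*Counting types.* Let $B\subseteq M^*$ be countable. Call $\{i:x_i\ne u\}$ the support of $(x,h)$. Make the following choices.

- Take the components meeting $B$, and one further component if there is one.
- Let $J_0\subseteq I^*$ be countable and contain $B\cap I^*$ and the supports of all points of $B$. Take a countable $J\supseteq J_0$ with $J\setminus J_0$ infinite.
- Let $H_1$ be the closed span of the $H$-coordinates of the points of $B$, together with one vector orthogonal to them if there is a nonzero one.
- Let $B_V$ be the countable set of all $V^*$-coordinates of points of $B$. Choose a countable $V_1\subseteq V^*$, containing $u$, whose orbit under $\operatorname{Aut}(V^*/B_V)$ is dense. It exists by ω-stability of $V$, saturation, and the preceding paragraph.

Let $D$ consist of the points $(x,h)$ of the chosen components that have finite support contained in $J$, all $x_i\in V_1$, and $h\in H_1$. Then $D$ is separable.

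Every point of $S(e)^*$ is a limit of finitely supported points whose coordinates are conjugate over $B_V$ to members of $V_1$. Each such point can be moved into $D$ by automorphisms of kinds 1–4 that fix $B$ pointwise. Likewise, every element of $I^*$ can be moved into $J$ over $B$. Thus the types over $B$ realized in $D\cup J$ are $d$-dense. ∎

### Proof of Theorem E

Let $|I|=\lambda$ and $A=I$. By Lemma 7.1, we may regard all the $M(e)$ as models of $T$ containing the same set $A$.

Let $u$ be the constant function $1$ and let $v=\sqrt2\,\mathbf 1_{[0,1/2]}$. For $X\subseteq I$, let $e^X$ equal $v$ on $X$ and $u$ elsewhere. For $m\in S(e^X)$ consider
$$\Gamma(m)=\{i\in I: P_R(i,m,m')=0\text{ for some }m'\in S(e^X)\}.$$
This is the set of $i$ for which $m_i$ vanishes on a set of positive measure. It therefore differs from $X$ by a countable set.

An elementary embedding $f:M(e^X)\to M(e^Y)$ over $I$ satisfies $\Gamma(m)\subseteq\Gamma(fm)$. So such an embedding can exist only if $X\setminus Y$ is countable. In particular, if $X$ is uncountable, then $M(e^X)$ does not embed in $M(e^\varnothing)$ over $I$ and is not prime over $I$.

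Partition $I$ into $\lambda$ uncountable pieces, and let $X$ range over the nonempty unions of pieces. This gives $2^\lambda$ non-prime models, pairwise non-isomorphic over $I$. Lemmas 7.2 and 7.3 give the remaining assertions. ∎
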